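\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}

\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Caching with Reserves without Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A cache shared by several users often has to guarantee each of them some space. In \emph{caching with reserves}, a cache of size $k$ must always hold at least $k_i$ pages of user $i$, and the goal is to minimize the number of misses. Ibrahimpur, Purohit, Svitkina, Vee and Wang showed that this problem has an $O(\ln k)$-competitive randomized online algorithm. Their two proofs both construct a fractional algorithm and then round it online.

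We give a short direct proof that uses no linear program, no fractional solution and no rounding. The algorithm is a marking algorithm that gives unmarked pages exponential random weights and evicts the heaviest page it is allowed to evict. Its competitive ratio is at most $3(H_k+1)$, where $H_k$ is the $k$th harmonic number.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Randomized marking is a standard example of the power of randomness in online computation. For classical caching it is $2H_k$-competitive, its analysis is brief, and no online algorithm has a ratio below $H_k$~\cite{fiat}. When the cache is shared, however, a policy that only counts total misses may leave some users with no space at all. To prevent this, Ibrahimpur et al.~\cite{reserves} introduced \emph{caching with reserves}, in which user $i$ is entitled to $k_i$ cached pages at all times.

They proved that the competitive ratio remains $O(\ln k)$. Their proof obtains a fractional algorithm by the primal-dual method and rounds it by repairing a distribution over cache states after every request. The same authors later gave a second proof based on marking~\cite{marking}. It analyzes a fractional marking algorithm with a potential function, bounds the optimum by dual fitting, and then discretizes and rounds the solution in polynomial time. The case of equal reserves had been studied earlier as \emph{companion caching}. There, Mendel and Seiden~\cite{companion} gave an integral marking algorithm whose ratio is a product of two logarithms, and Buchbinder, Chen and Naor~\cite{matroid} obtained a single logarithm through the more general matroid caching problem.

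\subsection{Our Contributions and Techniques}

We give a direct proof of the main online theorem of~\cite{reserves}, the $O(\ln k)$ bound for integral algorithms. The constant is explicit and there is no additive term.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Online caching with reserves has a randomized integral algorithm with $\E[\ALG]\le 3(H_k+1)\cdot\OPT$ on every request sequence. In particular, it is $O(\ln k)$-competitive.
\end{restatable}

Reserves destroy the symmetry on which the classical analysis of marking relies: the unmarked pages are no longer equally likely to be missing from the cache. The fractional algorithms keep track of these probabilities explicitly. We never compute them. Instead, we give the unmarked pages independent exponential weights and observe that the cache is always the lightest one allowed (Lemma~\ref{lem:lightest}). A page is therefore missing exactly when its weight exceeds a threshold determined by the other pages, and fetching it evicts a page whose weight equals that threshold. By memorylessness, the evicted page is lighter than the fetched one by $1$ on average, and this difference pays for the miss (Lemma~\ref{lem:alg}). Only requests to \emph{clean} pages, which carry no weight, need to be charged to the optimum. A three-term potential shows that there are at most $3\cdot\OPT$ of them (Lemma~\ref{lem:opt}).

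Several ingredients come from earlier work. Marked, stale and clean pages are from~\cite{fiat}. Erasing the marks of only some users at the end of a phase is from~\cite{companion}. The rule for \emph{isolating} the remaining users is from~\cite{marking}, which is the closest work. We modify that rule so that a user's marks are also erased when its isolation ends, which lets one calculation cover both kinds of phase change. Random priorities were used for paging by Brodal, Moruz and Negoescu~\cite{onlinemin}, and the memorylessness of exponential perturbations is familiar from Follow the Perturbed Leader~\cite{ftpl}. The exchange in Lemma~\ref{lem:lightest} is the usual one for matroid bases. Our contribution is the analysis in Lemmas~\ref{lem:alg} and~\ref{lem:opt}, and the proof invokes no result from these papers.

\section{Preliminaries and Notation}
\label{sec:prelims}

There are $m$ users, called \emph{agents}. Each page has one owner, and $\U(i)$ denotes the pages of agent $i$. For a set $X$ of pages we write $X_i=X\cap\U(i)$, and we abbreviate $X\cup\{p\}$ and $X\setminus\{q\}$ as $X+p$ and $X-q$. The reserves $k_i$ are nonnegative integers and, as in~\cite{reserves}, satisfy $\sum_i k_i<k$. A cache $C$ is \emph{feasible} if $|C|=k$ and $|C_i|\ge k_i$ for all $i$. When a requested page is not in the cache, an algorithm pays $1$ to swap it with a cached page, and the cache must remain feasible.

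The request sequence is fixed in advance and revealed one page at a time. We write $\ALG$ for the cost of our algorithm and $\OPT$ for the cost of an optimal offline algorithm. Both start from the same feasible cache, padded with dummy pages if necessary.

An $\mathrm{Exp}(1)$ variable $Z$ satisfies $\Pr[Z>z]=e^{-z}$ for $z\ge0$. We use two elementary facts. First, by memorylessness, $\E[Z-\theta\mid Z>\theta]\ge1$ for every real $\theta$, with equality when $\theta\ge 0$. Second, the maximum of $n$ independent $\mathrm{Exp}(1)$ variables has mean $H_n=1+\frac12+\dots+\frac1n$.

\section{Online Caching with Reserves}
\label{sec:online}

This section describes the algorithm and proves Theorem~\ref{thm:main}, which we recall.

\mainthm*

\subsection{Notation}

Besides its cache $C$, the algorithm maintains two sets of pages $M\subseteq S$ and a set $J$ of \emph{isolated} agents. A page is \emph{marked} if it is in $M$, \emph{stale} if it is in $S\setminus M$, and \emph{clean} if it is outside $S$. A marked page has weight $w(q)=0$, a stale page has a random weight $w(q)>0$, and $w(X)$ is the total weight of $X\subseteq S$. A feasible cache $D$ is \emph{admissible} if
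\[
M\subseteq D\subseteq S \qquad\text{and}\qquad |D_j|=k_j \ \text{ for all } j\in J.
\]
The space needed to hold the marked pages and honor the reserves is
\[
L=\sum_{j=1}^m \max\{|M_j|,\,k_j\}.
\]
To \emph{reset} agent $j$ means to set $S_j\leftarrow M_j$, then set $M_j\leftarrow\emptyset$, and draw a new independent $\mathrm{Exp}(1)$ weight for each page of $S_j$.

\subsection{Algorithm}

\begin{algorithm}[ht]
\caption{Marking with exponential weights.}
\label{alg:main}
\DontPrintSemicolon
Let $C$ be the initial cache, and set $S\leftarrow C$, $M\leftarrow\emptyset$, $J\leftarrow\emptyset$\;
Draw an independent $\mathrm{Exp}(1)$ weight for each page of $S$\;
\ForEach{request for a page $p$, owned by agent $i$}{
\textbf{Step 1 (Serve).} Add $p$ to $M$ and $S$, and set $w(p)\leftarrow0$. If $p\notin C$, fetch $p$ and evict the heaviest $q\in C$ for which $C+p-q$ is admissible\;
\textbf{Step 2 (Local reset).} If $i\in J$ and $|M_i|=k_i$, reset $i$ and remove it from $J$\;
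\textbf{Step 3 (Global reset).} If $L=k$, set $J\leftarrow\{j:|M_j|<k_j\}$ and reset every $j\notin J$\;
}
\end{algorithm}

In Algorithm~\ref{alg:main}, an isolated agent replaces its own heaviest cached page. Any other agent evicts the heaviest page among the agents that exceed their reserves in $C+p$. Thus a miss takes $O(k)$ comparisons of weights.

The sets $M$, $S$ and $J$ depend only on the request sequence. Consequently, \emph{at any fixed point of the run, the stale pages form a fixed set and their weights are independent $\mathrm{Exp}(1)$ variables}. Distinct admissible caches have equal weight with probability zero, so we ignore ties.

Between requests we have
\begin{equation}\label{eq:room}
L<k \qquad\text{and}\qquad |M_j|<k_j \ \text{ for all } j\in J.
\end{equation}
Indeed, this holds initially, and Step~1 raises $L$ and $|M_i|$ by at most one. Step~2 restores the second condition without changing $L$. If $L$ has reached $k$, Step~3 lowers it to $\sum_j k_j<k$ and preserves the second condition.

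\subsection{Analysis}

We first show that the cache is determined by the current weights.

\begin{lemma}\label{lem:lightest}
Step~1 always finds a page to evict when it needs one, and after every step $C$ is the lightest admissible cache.
\end{lemma}

\begin{proof}
We use induction. Initially $C$ is the only admissible cache.

\paragraph*{Step 1, on a hit:}
The new admissible caches are the old ones that contain $p$, and their weights all drop by the same amount. So $C$ is still the lightest.

\paragraph*{Step 1, on a miss:}
If $i\in J$, then by~\eqref{eq:room} the set $C_i$ contains an unmarked page, and this page can be evicted. If $i\notin J$, then $|C+p|>k\ge L$, so some agent $j$ has more than $\max\{|M_j|,k_j\}$ pages in $C+p$. This agent is not isolated, and any of its unmarked pages in $C$ can be evicted.

Now let $D$ be the lightest admissible cache after $p$ is marked, so $p\in D\setminus C$. If $C_i\not\subseteq D$, pick $q\in C_i\setminus D$. Otherwise $|D_i|>|C_i|$, so $|C_j|>|D_j|$ for some $j$, and we pick $q\in C_j\setminus D$. Either way, in both $C+p-q$ and $D-p+q$, the number of pages of each agent lies between its numbers in $C$ and in $D$. Hence $C+p-q$ is admissible now, and $D-p+q$ was admissible before the request. Since $C$ was the lightest, $w(C-q)\le w(D-p)$, and so $w(C+p-q)\le w(D)$. The algorithm makes the best admissible swap, so it too reaches the minimum weight.

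\paragraph*{Steps 2 and 3:}
Let $M$ denote the marked set just before the step. Both before and after a local reset, the admissibility conditions on agent $i$ say precisely that $D_i=M_i$, because $|M_i|=k_i$. Both before and after a global reset, the admissible caches are precisely the sets $D$ with
\[
D_j=M_j \ \text{ if } |M_j|\ge k_j, \qquad\quad M_j\subseteq D_j\subseteq S_j \text{ and } |D_j|=k_j \ \text{ if } |M_j|<k_j,
\]
because these sizes already add up to $L=k$ and all isolated agents fall in the second case. So neither step changes the family of admissible caches. The pages that receive new weights belong to every admissible cache, so the lightest one is also unchanged.
\end{proof}

Let $N$ be the number of requests made to pages that are clean at the time. This number is not random. The next two lemmas compare it with $\ALG$ and with $\OPT$.

\begin{lemma}\label{lem:alg}
$\E[\ALG]\le (H_k+1)\cdot N$.
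\end{lemma}

\begin{proof}
Let $\Psi=w(S\setminus C)$ be the total weight of the stale pages outside the cache. It starts at zero and is never negative. Resets do not increase $\Psi$, since they only shrink $S$ and redraw the weights of cached pages. It therefore suffices to show that, in Step~1, $\E[\Delta\ALG+\Delta\Psi]$ is at most $H_k+1$ if $p$ is clean and at most $0$ otherwise. If $p$ is already marked, nothing changes.

\paragraph*{The page $p$ is stale:}
Condition on the weights of all other stale pages. Among the caches $D$ that are admissible before the request, let
\[
a=\min_{D\ni p} w(D-p), \qquad b=\min_{D\not\ni p} w(D), \qquad \theta=b-a .
\]
Here $a$ is finite by Lemma~\ref{lem:lightest}, and $b=\infty$ if every admissible cache contains $p$. The threshold $\theta$ does not depend on $w(p)$. By Lemma~\ref{lem:lightest}, the request is a miss exactly when $b<a+w(p)$, that is, when $w(p)>\theta$. On a hit, $\Delta\ALG=\Delta\Psi=0$. On a miss, the same lemma shows that the weight of the cache goes from $b$ to $a$, so the evicted page has weight $\theta$. In terms of the weight of $p$ before it is marked, we then have
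\[
\Delta\ALG+\Delta\Psi=1-(w(p)-\theta).
\]
Given $w(p)>\theta$, this has mean at most $0$ by memorylessness.

\paragraph*{The page $p$ is clean:}
Here $\Delta\ALG=1$ and $\Delta\Psi=w(q)$, where $q$ is the evicted page. We show that $q$ lies in a fixed set of at most $k$ stale pages, which gives $\E[w(q)]\le H_k$. If $i\in J$, then $q$ is a stale page of agent $i$. There are at most $k$ of these, since all were in the cache when $i$ was last reset (or at the start). If $i\notin J$, then $q$ is a stale page of a non-isolated agent, and there are at most $k-\sum_{j\in J}k_j$ of these. Indeed, this bound holds with equality initially and after each global reset. A local reset of agent $j$ raises both the count and the bound by $k_j$, and marking can only lower the count.
\end{proof}

\begin{lemma}\label{lem:opt}
$N\le 3\cdot\OPT$.
\end{lemma}

\begin{proof}
Let $O$ be the cache of the optimal algorithm, which we let serve each request first. Define
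\[
\Phi=|O\setminus S|+|M\setminus O|+\sum_{j\in J}\bigl(|O_j|-k_j\bigr).
\]
Initially $\Phi=0$. Since $O$ is feasible, every term is nonnegative.

\paragraph*{$\OPT$ moves:}
A swap raises each of the three parts of $\Phi$ by at most $1$.

\paragraph*{Step 1:}
Since $p\in O$, marking $p$ lowers $\Phi$ by $1$ if $p$ was clean, and otherwise leaves it unchanged.

\paragraph*{Steps 2 and 3:}
Again let $M$ denote the marked set just before the step. Resetting agent $j$ changes its share of the first two parts from $|O_j\setminus S_j|+|M_j\setminus O_j|$ to $|O_j\setminus M_j|$. The increase is at most
\[
|O_j\setminus M_j|-|M_j\setminus O_j|=|O_j|-|M_j|.
\]
In a local reset this equals $|O_i|-k_i$, and it is cancelled by the removal of $i$ from $J$. In a global reset, the third part grows by at most its new value, so
\[
\Delta\Phi\le\sum_{j:\,|M_j|\ge k_j}\bigl(|O_j|-|M_j|\bigr)+\sum_{j:\,|M_j|<k_j}\bigl(|O_j|-k_j\bigr)=k-L=0 .
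\]

Summing over the run, the final value of $\Phi$ is at most $3\cdot\OPT-N$. As $\Phi\ge0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lightest}, Algorithm~\ref{alg:main} serves every request and keeps its cache feasible. By Lemmas~\ref{lem:alg} and~\ref{lem:opt},
\[
\E[\ALG]\le (H_k+1)\cdot N\le 3(H_k+1)\cdot\OPT. \qedhere
\]
\end{proof}

We remark that $\Phi$ is an affine function of the indicator vector of $O$. The proof of Lemma~\ref{lem:opt}, and hence the theorem, therefore also holds when the offline algorithm may keep fractions of pages.

\end{document}
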